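\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}

\begin{document}

\title[Small scale formation for the viscous Boussinesq equation]{A short proof of small scale formation for the 2D viscous Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiselev, Park and Yao proved that, under symmetry and sign conditions, the Sobolev norms of the density in the 2D viscous Boussinesq equation without thermal diffusion grow at least algebraically in time. We give a short proof of their theorem by testing the vorticity equation against one explicit function in each of the domains $\R^2$ and $\T^2$. Apart from the energy identity, only Plancherel's theorem and the Cauchy--Schwarz inequality are needed. The growth exponent of $\|\rho\|_{\dot H^s}$ also improves, to $s/6$ in the plane and to $(2s-1)/6$ in the torus.
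\end{abstract}

\maketitle

\section{Introduction}

A viscous incompressible fluid that is driven by buoyancy, and whose density does not diffuse, is modeled by the Boussinesq equation
\begin{equation}\label{B}
\begin{split}
&\rho_t+u\cdot\nabla\rho=0,\\
&u_t+u\cdot\nabla u=-\nabla p-\rho e_2+\nu\Delta u,\qquad x\in\Omega,\ t>0,\\
&\nabla\cdot u=0.
\end{split}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $p$. The viscosity $\nu$ is positive, and $e_2=(0,1)^T$. The domain $\Omega$ is the plane $\R^2$ or the torus $\T^2=(-\pi,\pi]^2$, and the initial data are denoted by $(\rho_0,u_0)$, with $\nabla\cdot u_0=0$.

\subsection{Growth of Sobolev norms}
Smooth solutions of \eqref{B} exist for all time. This is due to Hou--Li \cite{HL} and Chae \cite{Chae} in the plane; see Hu--Kukavica--Ziane \cite{HKZ} for the periodic case. Upper bounds on the growth of the derivatives of $\rho$ were obtained, in various domains, by Ju \cite{Ju}, Kukavica--Wang \cite{KW} and Kukavica--Massatt--Ziane \cite{KMZ}. Kiselev--Park--Yao \cite{KPY} showed that infinite growth does occur, under the following assumptions.

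\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item The data $\rho_0$ and $u_0=(u_{01},u_{02})^T$ are smooth, and have compact support when $\Omega=\R^2$.
\item In the variable $x_2$, the function $u_{01}$ is even, while $u_{02}$ and $\rho_0$ are odd. When $\Omega=\T^2$, we also require that $\rho_0(0,\cdot)\equiv0$ and that, in the variable $x_1$, the function $u_{01}$ is odd, while $u_{02}$ and $\rho_0$ are even.
\item $\rho_0\not\equiv0$, and $x_2\,\rho_0(x)\ge0$ in $\Omega$.
\end{enumerate}

Their main result \cite[Theorem 1.1]{KPY} states that for all $s\ge1$,
\begin{equation}\label{old}
\limsup_{t\to\infty}t^{-\gamma_0}\|\rho(t)\|_{\dot H^s(\Omega)}=+\infty,
\quad\text{where }
\gamma_0=\begin{cases}\frac{s}{10}&\text{if }\Omega=\R^2,\\[3pt] \frac{s(2s-1)}{8s-2}&\text{if }\Omega=\T^2.\end{cases}
\end{equation}
(That paper also treats inviscid flows, by a separate argument which we do not revisit.) Our goal is a simple proof of \eqref{old}. It yields the following stronger statement.

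\begin{theorem}\label{main}
Let $\nu>0$, and let $(\rho,u)$ be the global smooth solution of \eqref{B} with data satisfying \textbf{\textup{(A1)}}--\textbf{\textup{(A3)}}. Consider either of the following cases:
\begin{itemize}
\item $\Omega=\R^2$, $s>0$ and $\gamma=\frac s6$;
\item $\Omega=\T^2$, $s>\frac12$ and $\gamma=\frac{2s-1}{6}$.
\end{itemize}
Then
\begin{equation}\label{new}
\lim_{T\to\infty}\frac1{T^{1+\gamma}}\int_T^{2T}\|\rho(t)\|_{\dot H^s(\Omega)}\,dt=+\infty .
\end{equation}
In particular, $\limsup_{t\to\infty}t^{-\gamma}\|\rho(t)\|_{\dot H^s(\Omega)}=+\infty$.
\end{theorem}

\begin{remark}
For $s\ge1$ we have $\frac s6>\frac s{10}$ and $\frac{s}{8s-2}\le\frac16$. Hence $\gamma\ge\gamma_0$ in both domains, and Theorem~\ref{main} contains \eqref{old}. The exponents coincide only for $s=1$ in the torus. We do not claim that $\gamma$ is sharp.
\end{remark}

The proof in \cite{KPY} builds on the work of Kiselev--Yao \cite{KY} on the porous media equation. It differentiates the potential energy twice in time, which produces $-\|\partial_1\rho\|_{\dot H^{-1}}^2$ together with a pressure term and a viscous term. The pressure term is controlled using Riesz transforms and the Hardy--Littlewood--Sobolev and Morrey inequalities, and the viscous term by interpolation. Two further inequalities then convert smallness of $\|\partial_1\rho\|_{\dot H^{-1}}$ into growth.

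The closest later results are due to Park. In \cite{P1} he combined the same second derivative with the enstrophy balance, and obtained $t^{1/6}$ growth of the curvature and perimeter of density patches in $\R^2$. He also noted there that $\|\partial_1\rho\|_{\dot H^{-2}}$ is square integrable in time on $\T^2$. In \cite{P2} he proved growth in a periodic channel, using a Lyapunov functional built from the Stokes flow generated by $\rho$.

We work instead with the equation for the vorticity $\omega=\partial_1u_2-\partial_2u_1$,
\begin{equation}\label{vort}
\omega_t+u\cdot\nabla\omega-\nu\Delta\omega=-\partial_1\rho .
\end{equation}
It contains no pressure, and every term on the left has a factor $\omega$, which is square integrable in space and time by the energy identity. Therefore $\int\rho\,\partial_1\psi\,dx$ has a small time average for any test function $\psi$ of controlled size (Lemma~\ref{weak}). On the other hand, we can write down a $\psi$ with frequencies of order at most $N$ for which this integral is bounded below, unless $\rho$ has substantial frequencies above $N$ (Lemma~\ref{test}). Comparing these two facts proves the theorem.

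Several ingredients have precedents. The energy bounds of Section~\ref{sec_energy} are those of \cite{KPY}. The frequency splitting in the plane is an anisotropic version of the argument in \cite{Nash}, and a similar splitting appears in \cite{KY,KPY}. The function $\int\rho\sin x_2\,dx_2$ on the torus also comes from \cite{KY}. Integrals of the form $\int\rho\,\partial_1\psi\,dx$ are used in the duality lemmas of \cite{P1}, and testing the momentum equation against an antiderivative of the density is classical for compressible fluids \cite{Lions}. Except for global well-posedness, everything we use is proved below.

\section{Small scale formation via the vorticity equation}

We begin with the basic properties of the solution. By \cite{HL,Chae,HKZ}, it is unique and satisfies $\rho,u\in C^1([0,\infty);H^m(\Omega))$ for every $m$. The density is transported by an area-preserving flow. So it stays compactly supported when $\Omega=\R^2$, and in both domains
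\begin{equation}\label{Lp}
\|\rho(t)\|_{L^q}=\|\rho_0\|_{L^q}\quad\text{for all }t\ge0,\ q\in[1,\infty].
\end{equation}
By uniqueness, the parities in \textbf{(A2)} persist. Thus $u_2=0$ on $\{x_2=0\}$. In the torus we also have $u_2=0$ on $\{x_2=\pm\pi\}$ and $u_1=0$ on $\{x_1=0\}$. These lines are invariant under the flow, so for all $t\geq0$,
\begin{equation}\label{sign}
x_2\,\rho(x,t)\ge0\ \text{ in }\Omega,\qquad\text{and}\qquad \rho(0,\cdot,t)\equiv0\ \text{ if }\Omega=\T^2 .
\end{equation}

Below, $c$ and $C$ are positive constants depending only on $\rho_0,u_0,\nu,s$. We use the normalization $\hat f(\xi)=\frac1{2\pi}\int_\Omega fe^{-i\xi\cdot x}dx$, and $\|f\|_{\dot H^s}$ is the $L^2(\R^2)$ or $\ell^2(\Z^2)$ norm of $|\xi|^s\hat f$.

\subsection{Energy bounds and the tested vorticity equation}\label{sec_energy}
Integration by parts in \eqref{B} gives
\[
\frac d{dt}\int_\Omega x_2\rho\,dx=\int_\Omega\rho u_2\,dx,\qquad
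\frac d{dt}\frac12\|u\|_{L^2}^2=-\int_\Omega\rho u_2\,dx-\nu\|\omega\|_{L^2}^2 .
\]
Here we used $\|\nabla u\|_{L^2}=\|\omega\|_{L^2}$ and, in the torus, that $u_2=0$ on $\{x_2=\pm\pi\}$. We add the two identities and integrate in time. Since $\int_\Omega x_2\rho\,dx\ge0$ by \eqref{sign}, we obtain
\begin{equation}\label{energy}
\sup_{t\ge0}\|u(t)\|_{L^2}\le C,\qquad\int_0^\infty\|\omega(t)\|_{L^2}^2\,dt\le C .
\end{equation}

By a \emph{test function} we mean a real-valued $\psi\in C^1([0,\infty);H^3(\Omega))$ for which
\[
\|\psi\|_X:=\sup_{t\ge0}\big(\|\psi\|_{H^2}+\|\nabla\psi\|_{L^\infty}+\|\psi_t\|_{L^2}\big)<\infty .
\]

\begin{lemma}\label{weak}
There is a function $\eta$, with $\eta(T)\to0$ as $T\to\infty$, such that for every test function $\psi$ and every $T>0$,
\[
\left|\frac1T\int_T^{2T}\!\!\int_\Omega\rho\,\partial_1\psi\,dx\,dt\right|\le\eta(T)\,T^{-1/2}\,\|\psi\|_X .
\]
\end{lemma}

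\begin{proof}
Multiplying \eqref{vort} by $\psi$ and integrating by parts, we find
\[
\int_\Omega\rho\,\partial_1\psi\,dx=\frac d{dt}\int_\Omega\omega\psi\,dx-\int_\Omega\omega\,\big(\psi_t+u\cdot\nabla\psi+\nu\Delta\psi\big)\,dx .
\]
The first bound in \eqref{energy} gives
\[
\Big|\int_\Omega\omega\psi\,dx\Big|\le\|u\|_{L^2}\|\nabla\psi\|_{L^2}\le C\|\psi\|_X,\qquad
\|\psi_t+u\cdot\nabla\psi+\nu\Delta\psi\|_{L^2}\le C\|\psi\|_X .
\]
Integrating over $[T,2T]$ and applying the Cauchy--Schwarz inequality, we get the claim with
\[
\eta(T):=CT^{-1/2}+C\Big(\int_T^\infty\|\omega(t)\|_{L^2}^2\,dt\Big)^{1/2}.
\]
This tends to zero by the second bound in \eqref{energy}.
\end{proof}

\subsection{Choice of the test functions}
Let $s$ and $\gamma$ be as in Theorem~\ref{main}, and set
\[
(a,b):=(3,s)\ \text{ if }\Omega=\R^2,\qquad (a,b):=\big(\tfrac32,\,s-\tfrac12\big)\ \text{ if }\Omega=\T^2 .
\]
In both cases $b>0$ and $\gamma=b/(2a)$.

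\begin{lemma}\label{test}
For every real $N\ge1$ there is a test function $\psi$ such that $\|\psi\|_X\le CN^a$ and
\begin{equation}\label{lower}
\int_\Omega\rho\,\partial_1\psi\,dx\ge c-CN^{-b}\|\rho(t)\|_{\dot H^s}\quad\text{for all }t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}[\textbf{\textup{Proof for $\Omega=\R^2$}}]
We take an antiderivative in $x_1$ of a frequency truncation of $\rho$. Let $\varepsilon:=\|\rho_0\|_{L^2}^2/(8\|\rho_0\|_{L^1}^2)$, and define
\[
\hat\psi(\xi,t):=\frac{\mathbf 1_S(\xi)}{i\xi_1}\,\hat\rho(\xi,t),\qquad
S:=\Big\{\xi\in\R^2:\ |\xi|\le N,\ |\xi_1|\ge\frac\varepsilon N\Big\}.
\]
The function $\psi$ is real because $S=-S$. On $S$ we have $|\xi|\le N$ and $|\xi_1|^{-1}\le CN$, and $S$ has area at most $\pi N^2$. Using $\rho_t=-\nabla\cdot(\rho u)$, we obtain
\begin{gather*}
\|\psi\|_{H^2}\le CN^3\|\rho\|_{L^2},\qquad \|\psi_t\|_{L^2}\le CN^2\|\rho\|_{L^\infty}\|u\|_{L^2},\\
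\|\nabla\psi\|_{L^\infty}\le CN^2\int_S|\hat\rho|\,d\xi\le CN^3\|\rho\|_{L^2}.
\end{gather*}
Hence $\|\psi\|_X\le CN^3$ by \eqref{Lp} and \eqref{energy}.

The complement of $S$ is covered by $\{|\xi|>N\}$ and the rectangle $[-\frac\varepsilon N,\frac\varepsilon N]\times[-N,N]$. The rectangle has area $4\varepsilon$, and $|\hat\rho|\le\|\rho_0\|_{L^1}$. By Plancherel's theorem, \eqref{Lp} and the Cauchy--Schwarz inequality,
\begin{align*}
\int_{\R^2}\rho\,\partial_1\psi\,dx=\int_S|\hat\rho|^2d\xi
&\ge\|\rho_0\|_{L^2}^2-4\varepsilon\|\rho_0\|_{L^1}^2-N^{-s}\int_{\R^2}|\xi|^s|\hat\rho|^2d\xi\\
&\ge\tfrac12\|\rho_0\|_{L^2}^2-N^{-s}\|\rho_0\|_{L^2}\|\rho\|_{\dot H^s}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\textbf{\textup{Proof for $\Omega=\T^2$}}]
Here $\psi$ does not depend on time. We take
\[
\psi(x):=-2\sin x_2\sum_{1\le k\le N}\frac{\sin kx_1}{k}.
\]
Then $\|\nabla\psi\|_{L^\infty}\le CN$, and $\|\psi\|_{H^2}^2\le C\sum_{1\le k\le N}k^2\le CN^3$ by orthogonality. Hence $\|\psi\|_X\le CN^{3/2}$.

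For fixed $t$ and $k\in\Z$, let
\[
g_k:=\int_{\T^2}\rho(x,t)\,e^{-ikx_1}\sin x_2\,dx=i\pi\big(\hat\rho(k,1,t)-\hat\rho(k,-1,t)\big).
\]
Up to a constant factor, these are the Fourier coefficients of the smooth function $x_1\mapsto\int_\T\rho\sin x_2\,dx_2$. This function vanishes at $x_1=0$ by \eqref{sign}, so $\sum_{k\in\Z}g_k=0$. Therefore
\[
\int_{\T^2}\rho\,\partial_1\psi\,dx=-\sum_{0<|k|\le N}g_k=g_0+\sum_{|k|>N}g_k .
\]
Since $s>\frac12$, the last sum is bounded in absolute value by
\[
\Big(\sum_{|k|>N}|k|^{-2s}\Big)^{1/2}\Big(\sum_{k\in\Z}|k|^{2s}|g_k|^2\Big)^{1/2}\le CN^{\frac12-s}\|\rho\|_{\dot H^s}.
\]
It remains to show that $g_0\ge c$. By \eqref{sign} we have $g_0=\int_{\T^2}|\rho||\sin x_2|\,dx$, so \eqref{Lp} gives, for every $\delta>0$,
\[
\|\rho_0\|_{L^1}\le\|\rho_0\|_{L^\infty}\,\big|\{x\in\T^2:|\sin x_2|<\delta\}\big|+\delta^{-1}g_0 .
\]
Fix $\delta=\delta(\rho_0)$ so small that the first term on the right is at most $\frac12\|\rho_0\|_{L^1}$. Then $g_0\ge\frac\delta2\|\rho_0\|_{L^1}>0$ for all $t\geq0$.
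\end{proof}

\subsection{Growth of the density}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{main}}}]
Fix $\lambda\ge1$. For $T\ge1$, let $\psi$ be the test function of Lemma~\ref{test} with $N=\lambda T^{1/(2a)}$. Then $T^{-1/2}\|\psi\|_X\le C\lambda^a$ and $N^{-b}=\lambda^{-b}T^{-\gamma}$. Averaging \eqref{lower} over $[T,2T]$ and applying Lemma~\ref{weak}, we get
\[
c-\frac{C\lambda^{-b}}{T^{1+\gamma}}\int_T^{2T}\|\rho(t)\|_{\dot H^s}\,dt\le C\lambda^a\,\eta(T).
\]
The right-hand side tends to zero as $T\to\infty$, so
\[
\liminf_{T\to\infty}\frac1{T^{1+\gamma}}\int_T^{2T}\|\rho(t)\|_{\dot H^s}\,dt\ge\frac cC\,\lambda^b .
\]
The constants do not depend on $\lambda$, and letting $\lambda\to\infty$ proves \eqref{new}. Finally, \eqref{new} rules out any bound $\|\rho(t)\|_{\dot H^s}\le Kt^\gamma$ for all large $t$, which is the last assertion of the theorem.
\end{proof}

\end{document}
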